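\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title[Large-amplitude Boltzmann solutions with specular reflection]{A short proof of global existence for the Boltzmann equation with large-amplitude data and specular reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

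\keywords{Boltzmann equation, specular reflection, large-amplitude data, conjugate points, Gronwall inequality}

\begin{abstract}
Duan, Ko and Lee proved that, in a uniformly convex $C^3$ domain with specular reflection, the cutoff Boltzmann equation for hard potentials has a unique global solution, converging exponentially to equilibrium, when the data are bounded in a weighted $L^\infty$ norm and have small relative entropy. We give a short proof. Since conjugate points along a billiard trajectory are isolated, one Duhamel formula controls the velocity averages of the solution, and a linear Gronwall inequality then controls its amplitude. No triple iteration is needed, and the small-amplitude theorem is proved along the way. The velocity weight need not depend on the size of the data, so initial vacuum is allowed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

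\subsection{Problem}
Let $\Om=\{\xi<0\}\subset\R^3$ be a bounded domain which is $C^3$ and uniformly convex. This means that $\xi\in C^3$, that $\nabla\xi\ne0$ on $\p\Om$, and that $\nabla^2\xi\ge c_\Om I$ on $\overline\Om$ for some $c_\Om>0$. Write $n=\nabla\xi/|\nabla\xi|$ and $R_xv=v-2(n(x)\cdot v)n(x)$. We study
\begin{equation}\label{be}
\p_tF+v\cdot\nabla_xF=Q(F,F),\qquad F|_{t=0}=F_0,
\end{equation}
for $(x,v)\in\Om\times\R^3$, under the specular reflection condition
\begin{equation}\label{bc}
F(t,x,v)=F(t,x,R_xv),\qquad x\in\p\Om .
\end{equation}
The collision operator is
\[
Q(G,F)(v)=\int_{\R^3}\int_{\Sp}B(v-u,\omega)\big[G(u')F(v')-G(u)F(v)\big]\,d\omega\,du,
\]
with $u'=u+[(v-u)\cdot\omega]\omega$ and $v'=v-[(v-u)\cdot\omega]\omega$. Its first term is denoted by $Q_+$. The kernel is a cutoff hard potential:
\begin{equation}\label{kernel}
B=|v-u|^\kappa q_0(\theta),\qquad 0\le\kappa\le1,\qquad 0\le q_0(\theta)\le C|\cos\theta|,
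\end{equation}
where $\cos\theta=(v-u)\cdot\omega/|v-u|$ and $q_0$ is not almost everywhere zero. The grazing set is $\gamma_0=\{(x,v):x\in\p\Om,\ n(x)\cdot v=0\}$, and we put $\CP=(\overline\Om\times\R^3)\setminus\gamma_0$.

\subsection{Main result}
Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$, $F=\mu+\sqrt\mu f$ and $\jp v=(1+|v|^2)^{1/2}$. Define
\begin{gather*}
\nu(v)=\iint B\,\mu(u)\,d\omega\,du\sim\jp v^\kappa,\qquad \nu_0=\inf\nu>0,\qquad
r(f)(v)=\iint B\sqrt{\mu(u)}\,f(u)\,d\omega\,du,\\
\Gamma_+(g,f)(v)=\iint B\sqrt{\mu(u)}\,g(u')f(v')\,d\omega\,du,\qquad
\Gamma(f,f)=\Gamma_+(f,f)-r(f)f,\\
Kf=\Gamma_+(\sqrt\mu,f)+\Gamma_+(f,\sqrt\mu)-\sqrt\mu\,r(f),\qquad L=\nu-K .
\end{gather*}
Then \eqref{be} reads $\p_tf+v\cdot\nabla_xf+Lf=\Gamma(f,f)$, or equivalently
\begin{equation}\label{feq}
\p_tf+v\cdot\nabla_xf+\big(\nu+r(f)\big)f=\CG(f),\qquad \CG(f):=Kf+\Gamma_+(f,f).
\end{equation}
Note that $\nu+r(f)=\iint BF(u)\,d\omega\,du\ge0$ when $F\ge0$.

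The conservation laws are normalized as usual. Let $L^2_0$ be the subspace of $L^2(\Om\times\R^3)$ orthogonal to $\sqrt\mu$, to $|v|^2\sqrt\mu$, and to $[(x-x_0)\times u_0]\cdot v\sqrt\mu$ for every axis of rotational symmetry of $\Om$, that is, whenever $[(x-x_0)\times u_0]\cdot n(x)=0$ on $\p\Om$. The relative entropy and the velocity weight are
\[
\CE(F)=\int_\Om\int_{\R^3}\Big(\frac F\mu\ln\frac F\mu-\frac F\mu+1\Big)\mu\,dv\,dx,\qquad
w=w_\rho(v)=(1+\rho^2|v|^2)^\beta e^{\varpi|v|^2}.
\]
By a \emph{solution} we mean a mild one: $wf$ is bounded on bounded time intervals, and \eqref{feq} holds in integrated form along the specular trajectories. \emph{Generic} constants, denoted by $C$, depend only on $\Om$, $B$ and $w$.

\begin{theorem}\label{main}
Let $\Om$ be a bounded uniformly convex $C^3$ domain and assume \eqref{kernel}. Fix $\rho>0$, $\beta\ge\frac52$ and $0\le\varpi<\frac14$. For every $M_0>0$ there is $\epsilon_0>0$ with the following property. If $F_0=\mu+\sqrt\mu f_0\ge0$, $f_0\in L^2_0$ and
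\[
\|wf_0\|_{L^\infty}\le M_0,\qquad \CE(F_0)\le\epsilon_0,
\]
then \eqref{be}--\eqref{bc} has a unique global solution $F=\mu+\sqrt\mu f$. It is nonnegative, and
\begin{equation}\label{decay}
\|wf(t)\|_{L^\infty}\le CM_0e^{CM_0}e^{-\vartheta t},\qquad t\ge0,\qquad \vartheta=\min\{\nu_0/2,\lambda\}.
\end{equation}
Here $C$ is generic and $\lambda>0$ is the decay rate of small solutions; any rate for which Proposition~\ref{small} holds may be used. If $f_0$ is continuous on $\CP$ and $f_0(x,v)=f_0(x,R_xv)$ for $x\in\p\Om$, then $f$ is continuous on $[0,\infty)\times\CP$.
\end{theorem}

Duan, Ko and Lee \cite[Theorem 1.1]{DKL} state this for $0<\varpi<\frac1{64}$ and some $\rho=\rho(M_0)$, with the rate $\min\{\nu_0/8,\lambda\}$ and the prefactor $C(M_0+M_0^2)\exp\{\frac4{\nu_0}C(M_0+M_0^2)\}$. Their theorem therefore follows from the case $\rho=1$. Whether $\rho$ can be taken independent of $M_0$ is left open in \cite[Section 1.4]{DKL}.

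We recall the background. Renormalized solutions for general data were constructed by DiPerna and Lions \cite{DL}, and in domains with boundary by Hamdache \cite{Ha}. Near equilibrium, Ukai \cite{Ukai} treated the torus, and Shizuta and Asano \cite{SA} announced a result for specular reflection in convex domains. Guo \cite{Guo} proved it for analytic boundaries by his $L^2$--$L^\infty$ method, and Kim and Lee \cite{KL} reached $C^3$ boundaries. Data of large amplitude which are small in an integral sense were treated by Duan, Huang, Wang and Yang \cite{DHWY} without boundary, by Duan and Wang \cite{DW} for diffuse reflection, and in \cite{DKL} for specular reflection. Later work concerns soft potentials \cite{KLP}, external potentials with diffuse reflection \cite{JKL}, and conditional results for large data on the torus \cite{HJKLP}. We know of no other proof of the theorem of \cite{DKL}.

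\subsection{Example of large-amplitude initial data}
Take $F_0=\phi(x)\mu$ with $0\le\phi\le A$, $A\geq1$, and $\int_\Om(\phi-1)\,dx=0$. Then $f_0\in L^2_0$, $\|wf_0\|_{L^\infty}\le CA$ and $\CE(F_0)=\int_\Om(\phi\ln\phi-\phi+1)\,dx$. For any $A$, Theorem~\ref{main} applies once the set $\{\phi\ne1\}$ has small enough measure. The gas may thus be very dense in one small ball and absent from another. The large $\rho$ used in \cite{DKL} excludes such vacuum.

\subsection{Difficulties and strategy of the proof}
Let $X_s(x,v)$ be the position at time $s$ of the billiard trajectory issued from $(x,v)$. The method of Vidav \cite{Vi} and Guo \cite{Guo} passes from $L^2$ to $L^\infty$ through the change of variables $v\mapsto X_s(x,v)$, whose Jacobian can vanish after reflections. Kim and Lee show that this map has rank at least two for most times, and they gain the third direction from a third Duhamel iteration. In \cite{DKL} that triple iteration is carried out for the nonlinear equation. Two different gain estimates must be applied in a prescribed order, to keep the final inequality linear in the large norm. Two observations remove all of this.

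First, \emph{the map has full rank for all but finitely many times in any bounded interval}. Between two reflections its Jacobian is $\det(J_0+sJ_1)$ for two real matrices $J_0,J_1$. The reflection law makes $J_1^TJ_0$ symmetric, and so this polynomial does not vanish at $s=i$. Compactness of $\overline\Om$ supplies the uniformity that we need (Proposition~\ref{cov}).

Second, \emph{velocity averages can be estimated before the amplitude, and separately from it}. A single seminorm $[\,\cdot\,]$ in $v$ controls $K$, the gain term and the loss term. In this seminorm the whole Duhamel integral is small when $f$ is bounded and small in $L^2$, however large the bound is. Hence $[wf]\le CM_0e^{-\nu_0t}+o(1)$. With this function as a known coefficient, \eqref{feq} gives a linear Gronwall inequality for $\|wf\|_{L^\infty}$. The same estimate yields the small-amplitude theorem.

The fact behind the first observation is classical in geometrical optics and symplectic geometry: rays from a point form a Lagrangian family, also after reflection (Malus's theorem), and the focal points on a ray are isolated; cf.~\cite{Ar}. We have not seen it used for this problem. The form \eqref{feq} of the equation, the use of Gronwall's inequality, and the plan of waiting until the solution is small come from \cite{DHWY,DW,DKL}. The kernel estimates are variants of those in \cite{Gl,Guo,DW}, and the argument excluding accumulation of reflections is the velocity lemma of \cite{Guo}. We prove all of these in the form needed.

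Beyond textbook facts, we quote only the $L^2$ decay of the \emph{linearized} equation (Proposition~\ref{hypo}). No statement of \cite{DKL} or \cite{KL} is used. Because of the compactness argument, $\epsilon_0$ is not explicit.

\subsection{Organization of the paper}
Section~\ref{sec2} treats the collision terms, the entropy and the billiard flow. Section~\ref{sec3} contains the a priori estimates, and Section~\ref{sec4} the proof of Theorem~\ref{main}. Local existence is proved in Section~\ref{sec5}.

\section{Preliminaries}\label{sec2}

\subsection{Pointwise estimates on the collision terms}
In this subsection functions depend on $v$ only. With $z=\eta-v$, set
\[
\bk(v,\eta)=\frac1{|z|}\Big(\jp z^{-5}e^{-\frac{(\eta\cdot z)^2}{8|z|^2}}+\jp\eta^{-5}\Big),
\qquad [h]=\sup_{v\in\R^3}\int_{\R^3}\bk(v,\eta)|h(\eta)|\,d\eta .
\]

\begin{lemma}\label{semi}
We have $[h]\le C\|h\|_\infty$. For each $\eps>0$ there is $N$ such that
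\begin{equation}\label{interp}
[h]\le\eps\|h\|_\infty+2N\int_{|\eta|\le N}|h(\eta)|\,d\eta .
\end{equation}
\end{lemma}

\begin{proof}
We claim that $\int\bk(v,\eta)\,d\eta\le C\jp v^{-1}$. For the first term of $\bk$, write $z=\ell e$ with $e\in\Sp$ and use $\int_{\Sp}e^{-(v\cdot e+\ell)^2/8}\,de\le C\jp v^{-1}$. The second term gives the Newton potential of a bounded, radial, integrable function. This proves the claim and the first assertion.

By the claim, only $|v|\le C/\eps$ matters in \eqref{interp}. For these $v$, the integral of $\bk(v,\cdot)$ over $\{|z|<1/N\}\cup\{|\eta|>N\}$ is at most $\eps$ if $N$ is large. Elsewhere $\bk\le2N$.
\end{proof}

\begin{lemma}\label{coll}
Let $p\in\{2,\infty\}$. The operator $K$ is bounded on $L^p$. With $h=wf$,
\begin{gather}
|w\CG(f)|\le C(1+\|h\|_\infty)[h],\qquad |r(f)|\le C\nu\,[h],\label{point}\\
\|\Gamma(f,f)\|_2\le C\|h\|_\infty^2 .\label{quad}
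\end{gather}
If $|wf_1|,|wf_2|,|wg|\le M$, then
\begin{equation}\label{lip}
\|\CG(f_1)-\CG(f_2)\|_p+\|r(f_1-f_2)\,g\|_p\le C(1+M)\|f_1-f_2\|_p .
\end{equation}
\end{lemma}

\begin{proof}
We first show that
\begin{align}
|w\Gamma_+(g,f)|+|w\Gamma_+(f,g)|&\le C\|wg\|_\infty[wf],\label{g1}\\
\|\Gamma_+(g,f)\|_p+\|\Gamma_+(f,g)\|_p&\le C\|wg\|_\infty\|f\|_p .\label{g2}
\end{align}
We may assume $|g|\le1/w$. Use Carleman's variables \cite{Ca}: $z=v'-v$ and $y=u'-v$, so that $y\perp z$ and $u=v+y+z$. With $dy$ the area element of the plane $z^\perp$,
\[
|(v-u)\cdot\omega|\,d\omega\,du=2|z|^{-1}\,dy\,dz .
\]
This measure equals $2\delta(y\cdot z)\,dy\,dz$, so it is symmetric in $y$ and $z$. By \eqref{kernel}, $B\le C|y+z|^{\kappa-1}|(v-u)\cdot\omega|$, and $|y+z|^{\kappa-1}\le1+|y|^{-1}$. Hence, with $\eta=v+z$,
\begin{equation}\label{carl}
|\Gamma_+(g,f)(v)|+|\Gamma_+(f,g)(v)|\le C\int_{\R^3}\frac{|f(\eta)|}{|z|}\int_{z^\perp}\big(1+|y|^{-1}\big)\frac{e^{-|u|^2/4}}{w(u')}\,dy\,dz .
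\end{equation}
Since $z=u-u'$, we have $\jp{u'}^{-1}\le C\jp u\jp z^{-1}$. Since $|v|^2\le|u'|^2+|\eta|^2$ and $2\beta\ge5$, we have $w(v)\le Cw(u')w(\eta)(\jp{u'}^{-5}+\jp\eta^{-5})$. Therefore
\[
\frac{e^{-|u|^2/4}}{w(u')}\le Ce^{-|u|^2/8}\jp z^{-5},\qquad
\frac{w(v)}{w(\eta)}\,\frac{e^{-|u|^2/4}}{w(u')}\le Ce^{-|u|^2/8}\big(\jp z^{-5}+\jp\eta^{-5}\big).
\]
Moreover $u=\eta+y$, so that
\[
\int_{z^\perp}\big(1+|y|^{-1}\big)e^{-|u|^2/8}\,dy\le Ce^{-\frac{(\eta\cdot z)^2}{8|z|^2}} .
\]
Inserting the second bound in \eqref{carl} gives \eqref{g1}. The first bounds \eqref{carl} by the convolution of $|f|$ with the integrable function $C|z|^{-1}\jp z^{-5}$, which gives \eqref{g2}.

Next, $|r(f)|\le C\nu\int\jp u\sqrt{\mu(u)}\,|f(u)|\,du$. The last integral is at most $C\|f\|_p$. It is also at most $C[wf]$, because $w\ge1$ and $\jp u\sqrt{\mu(u)}\le C\bk(0,u)$. All the assertions now follow from the definitions of $K$, $\CG$ and $\Gamma$, since $w\nu\sqrt\mu$ is bounded and $\nu/w\in L^2\cap L^\infty$.
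\end{proof}

\subsection{Relative entropy}
From now on $\|\cdot\|_2$ is the norm of $L^2(\Om\times\R^3)$. The entropy is needed only at time zero.

\begin{lemma}\label{entropy}
For $M_0,\delta>0$ there is $\epsilon_0>0$ such that $F_0\ge0$, $|wf_0|\le M_0$ and $\CE(F_0)\le\epsilon_0$ imply $\|f_0\|_2\le\delta$.
\end{lemma}

\begin{proof}
The inequality $s\ln s-s+1\ge(\sqrt s-1)^2$ gives $\|\sqrt{F_0}-\sqrt\mu\|_2^2\le\CE(F_0)$. Use $f_0=(\sqrt{F_0}-\sqrt\mu)(1+\sqrt{F_0/\mu})$ for $|v|\le N$, and $|f_0|\le M_0/w$ for $|v|>N$. This yields $\|f_0\|_2\le C_{N,M_0}\sqrt{\epsilon_0}+CM_0/N$. Choose $N$ and then $\epsilon_0$.
\end{proof}

\subsection{Nondegeneracy of specular trajectories}
Represent a free flight $s\mapsto a+sV$ by the pair $(a,V)$. Let $\CO\subset\R^6$ be the open set of pairs with $V\neq0$ whose line meets $\Om$. By convexity, such a line enters and leaves $\Om$ exactly once, and transversally. By the implicit function theorem, its exit time $\tau$ and exit point $y=a+\tau V$ are $C^3$ functions on $\CO$. The reflected flight is
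\[
\CR(a,V)=(y-\tau R_yV,\;R_yV).
\]
The map $\CR$ is a $C^2$ diffeomorphism of $\CO$; its inverse is given by the same formula with the entry time. From $a=y-\tau V$ we get
\begin{equation}\label{form}
V\cdot da=V\cdot dy-|V|^2\,d\tau-\tfrac12\tau\,d|V|^2 .
\end{equation}
Since $n(y)\cdot dy=0$, the right side is unchanged when $V$ is replaced by $R_yV$. Thus \emph{$\CR$ preserves the one-form $V\cdot da$}. In particular it preserves $dV\wedge da$, and hence Lebesgue measure.

If $(x,v)\in\CP$ and $v\ne0$, then $(x,v)\in\CO$. For $k\in\mathbb Z$ let $(a_k,V_k)=\CR^k(x,v)$, and let $\tau_k<\tau_{k+1}$ be the entry and exit times of this flight. The billiard flow is
\[
\Phi_s(x,v)=\big(X_s(x,v),V_k\big),\qquad X_s(x,v)=a_k+sV_k,\qquad \tau_k\le s\le\tau_{k+1},
\]
and $\Phi_s(x,0)=(x,0)$. Here $(y,V)$ is identified with $(y,R_yV)$ for $y\in\p\Om$, and functions on $\CP$ are understood to respect this identification.

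The times $\tau_k$ do not accumulate. Indeed, along the trajectory consider
\[
\alpha=(V\cdot\nabla\xi)^2-2\xi\;V\cdot\nabla^2\xi\,V>0 .
\]
This quantity is unchanged by reflections, and between them $|\dot\alpha|=2|\xi\,\nabla^3\xi(V,V,V)|\le C|v|\alpha$. So $\alpha$ is bounded below on bounded time intervals. During a flight, $V\cdot\nabla\xi$ passes from $-\sqrt\alpha$ to $0$ at a rate at most $C|v|^2$. The flight therefore lasts at least $\sqrt\alpha/(C|v|^2)$.

It follows that $\Phi$ is a global flow on $\CP$, continuous up to the identification. It preserves the speed and Lebesgue measure, and $X_{-s}(x,v)=X_s(x,-v)$.

\begin{lemma}\label{conj}
For every $(x,v)\in\CO$ and $k\in\mathbb Z$, the polynomial $s\mapsto\det\p_v(a_k+sV_k)$ is not identically zero.
\end{lemma}

\begin{proof}
Put $J_0=\p_va_k$ and $J_1=\p_vV_k$. Since $\CR^k$ is a diffeomorphism, $J_0$ and $J_1$ have no common nonzero null vector, so $J_0^TJ_0+J_1^TJ_1$ is positive definite. By \eqref{form}, $V_k\cdot da_k=v\cdot dx$, that is, $V_k\cdot\p_{v_j}a_k=0$ for each $j$. Differentiating in $v_l$ gives
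\[
\p_{v_l}V_k\cdot\p_{v_j}a_k=-V_k\cdot\p_{v_l}\p_{v_j}a_k .
\]
Hence $J_1^TJ_0$ is symmetric, and
\[
(J_0+iJ_1)^*(J_0+iJ_1)=J_0^TJ_0+J_1^TJ_1 .
\]
So $\det(J_0+sJ_1)\ne0$ at $s=i$.
\end{proof}

\begin{proposition}\label{cov}
For $T,N,\eps>0$ there is $C_{T,N,\eps}$ such that, for all $t\in[0,T]$, all $x\in\overline\Om$ and all bounded Borel functions $m\ge0$ on $[0,t]\times\overline\Om$,
\[
\int_0^t\int_{|v|\le N}m\big(s,X_{s-t}(x,v)\big)\,dv\,ds\le\eps\sup m+C_{T,N,\eps}\int_0^t\int_\Om m(s,y)\,dy\,ds .
\]
\end{proposition}

\begin{proof}
Substitute $(s,v)\to(t-s,-v)$ and extend the integrand by zero. It then suffices to bound $\iint_Um(s,X_s(x,v))\,dv\,ds$, where $U=(0,T)\times\{0<|v|<N\}$ and $m$ is defined on $[0,T]\times\overline\Om$. Since $\overline\Om$ is compact, it is enough to do this for $x$ near a fixed $x_*\in\overline\Om$.

Call $(s,v)\in U$ \emph{regular} if $(x_*,v)\in\CO$ and if, for some $k$, we have $\tau_k<s<\tau_{k+1}$ and $\det\p_v(a_k+sV_k)\ne0$ at $(x_*,v)$. Regular points form an open set. For almost every $v$ we have $(x_*,v)\in\CO$, and then all but finitely many $s\in(0,T)$ are regular, by Lemma~\ref{conj}. So the regular set has full measure in $U$.

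At a regular point, apply the inverse function theorem to $(s,x,v)\mapsto(s,x,a_k+sV_k)$. We obtain an open neighborhood $W\subset U$ of the point, a neighborhood $O$ of $x_*$, and $c>0$ with the following property. For every $x\in O\cap\overline\Om$, the map $(s,v)\mapsto(s,X_s(x,v))$ is $C^1$ and injective on $W$, and its Jacobian is at least $c$ in absolute value. For these $x$,
\[
\iint_Wm\big(s,X_s(x,v)\big)\,dv\,ds\le\frac1c\int_0^T\int_\Om m\,dy\,ds .
\]
Finitely many such sets $W$ cover $U$ up to a set of measure at most $\eps$, which contributes at most $\eps\sup m$. This proves the estimate for $x$ in the intersection of the corresponding neighborhoods $O$.
\end{proof}

\subsection{Linear decay in \texorpdfstring{$L^2$}{L2}}
Let $S(t)$ be the semigroup on $L^2(\Om\times\R^3)$ of the equation $\p_tf+v\cdot\nabla_xf+Lf=0$ with specular reflection. It is obtained from $f\mapsto e^{-\nu t}f\circ\Phi_{-t}$ by adding the bounded operator $K$ to the generator. It leaves $L^2_0$ invariant, by the conservation laws.

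\begin{proposition}[{\cite[Theorem 1.2]{BCMT}}]\label{hypo}
There are $C,\lambda_0>0$ such that $\|S(t)f\|_2\le Ce^{-\lambda_0t}\|f\|_2$ for all $f\in L^2_0$ and $t\ge0$.
\end{proposition}

This is the case of zero accommodation coefficient in \cite{BCMT}; for earlier proofs see \cite[Section 3]{Guo} and \cite{KL}. The result needs no convexity, and a $C^3$ boundary is smooth enough for it. It requires that $L$ be self-adjoint and nonnegative on $L^2(\R^3)$, with null space spanned by $\sqrt\mu$, $v\sqrt\mu$, $|v|^2\sqrt\mu$, with a spectral gap, and with polynomial multiples of $\sqrt\mu$ in its domain. Under \eqref{kernel} these are classical facts \cite{CIP,Gl}.

\section{A priori estimates}\label{sec3}

We represent $f_0$ by a Borel function on $\CP$ that satisfies the boundary condition, $F_0\ge0$ and the bound on $wf_0$ everywhere. In the continuous case we keep the continuous representative. The solutions given by Lemma~\ref{local} are then defined at every point and satisfy \eqref{feq} along every trajectory. For such a solution, with $F\ge0$, we write
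\[
h=wf,\qquad H(s)=\sup_{\CP}|h(s,\cdot,\cdot)| .
\]
The function $H$ is measurable, being the supremum of the continuous functions $s\mapsto|h(s,\Phi_s(x,v))|$. Note that $w$, $\nu$ and $\mu$ are constant along trajectories.

\subsection{Estimate of velocity averages}

\begin{lemma}\label{avg}
For $M,T,\eps>0$ there is $C_*=C_*(M,T,\eps)$ with the following property. Let $f$ be a solution on $[0,t]$, where $t\le T$, and suppose that $\bar H:=\sup_{[0,t]}H\le M$. Put
\begin{equation}\label{defD}
D=\eps\bar H+C_*\sup_{0\le s\le t}\|f(s)\|_2 .
\end{equation}
Then, with a generic constant $C$,
\[
[h(s,x,\cdot)]\le CH(0)e^{-\nu_0s}+D,\qquad 0\le s\le t,\quad x\in\overline\Om .
\]
\end{lemma}

\begin{proof}
Since $D$ is nondecreasing in $t$, we may take $s=t$. Fix $x$ and put
\[
g(v)=h(t,x,v)-e^{-\nu(v)t}h\big(0,\Phi_{-t}(x,v)\big).
\]
Then $|g|\le2\bar H$. By Lemma~\ref{semi}, the subtracted term has seminorm at most $CH(0)e^{-\nu_0t}$, so it suffices to show that $[g]\le D$.

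Let $N_1,N_2$ correspond to $\eps_1,\eps_2>0$ in \eqref{interp}, and set $m(s,y)=\int_{|\eta|\le N_2}|h(s,y,\eta)|\,d\eta$. By \eqref{point} and \eqref{interp},
\[
\big|w\CG(f)-r(f)h\big|(s,y,v)\le C(1+M)\,\nu(v)\big(\eps_2\bar H+2N_2\,m(s,y)\big).
\]
Duhamel's formula for \eqref{feq}, with damping $\nu$, therefore gives
\[
|g(v)|\le C(1+M)\,\nu(v)\int_0^t\Big(\eps_2\bar H+2N_2\,m\big(s,X_{s-t}(x,v)\big)\Big)\,ds .
\]
Applying \eqref{interp} to $g$, we find
\[
[g]\le2\eps_1\bar H+C_{N_1,M,T}\Big(\eps_2\bar H+N_2\int_0^t\int_{|v|\le N_1}m\big(s,X_{s-t}(x,v)\big)\,dv\,ds\Big).
\]
Now $m\le C_{N_2}\bar H$ and $\int_\Om m(s,y)\,dy\le C_{N_2}\|f(s)\|_2$. By Proposition~\ref{cov}, for any $\eps_3>0$ the double integral is at most
\[
\eps_3C_{N_2}\bar H+C_{T,N_1,N_2,\eps_3}\sup_{0\le s\le t}\|f(s)\|_2 .
\]
Choose $\eps_1$, then $\eps_2$, then $\eps_3$, so that each of the three coefficients of $\bar H$ is at most $\eps/3$.
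\end{proof}

\subsection{Estimate in \texorpdfstring{$L^\infty_{x,v}$}{L-infinity}}

\begin{lemma}\label{amp}
There is a generic constant $C_1\ge1$ such that, in the setting of Lemma~\ref{avg} and if $TD\le1$,
\begin{equation}\label{key}
H(t)\le C_1e^{C_1H(0)}\big(H(0)e^{-\nu_0t/2}+D\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $b(s)=CH(0)e^{-\nu_0s}+D$ be the bound of Lemma~\ref{avg}. From $F\ge0$ and \eqref{point},
\[
\nu+r(f)\ge\nu\max\{0,1-Cb\}\ge\nu_0(1-Cb),\qquad |w\CG(f)|\le C(1+H)\,b .
\]
So along every trajectory
\[
\frac d{ds}|h|+\nu_0|h|\le C\big(1+H(s)\big)b(s).
\]
Integrating and taking the supremum, we obtain for $0\le\sigma\le t$
\[
e^{\nu_0\sigma}H(\sigma)\le H(0)+C\int_0^te^{\nu_0s}b(s)\,ds+C\int_0^\sigma b(s)\,e^{\nu_0s}H(s)\,ds .
\]
We have $\int_0^te^{\nu_0s}b\,ds\le CtH(0)+CDe^{\nu_0t}$ and $\int_0^tb\,ds\le CH(0)+1$. Gronwall's inequality gives
\[
H(t)\le Ce^{CH(0)}\big((1+t)e^{-\nu_0t}H(0)+D\big),
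\]
which implies \eqref{key}.
\end{proof}

\subsection{Estimates in \texorpdfstring{$L^2_{x,v}$}{L2}}

\begin{lemma}\label{L2}
\textup{(i)} If $f_1,f_2$ are solutions on $[0,t]$ with $|wf_1|,|wf_2|\le M$ and $F_1\ge0$, then
\[
\|f_1(t)-f_2(t)\|_2\le e^{C(1+M)t}\|f_1(0)-f_2(0)\|_2 .
\]
\textup{(ii)} If $f$ is a solution with $f(0)\in L^2_0$, then $f(t)\in L^2_0$ and
\[
\|f(t)\|_2\le Ce^{-\lambda_0t}H(0)+C\int_0^te^{-\lambda_0(t-s)}H(s)^2\,ds .
\]
\end{lemma}

\begin{proof}
(i) The difference $d=f_1-f_2$ satisfies
\[
\p_td+v\cdot\nabla_xd+\big(\nu+r(f_1)\big)d=\CG(f_1)-\CG(f_2)-r(d)f_2 .
\]
Integrate along trajectories and drop the nonnegative damping. Since $\Phi$ preserves measure, \eqref{lip} gives $\|d(t)\|_2\le\|d(0)\|_2+C(1+M)\int_0^t\|d(s)\|_2\,ds$, and Gronwall's inequality applies.

(ii) By Duhamel's formula, $f(t)=S(t)f(0)+\int_0^tS(t-s)\Gamma(f,f)(s)\,ds$. For each $x$, the function $\Gamma(f,f)$ is orthogonal to $\sqrt\mu$, $v\sqrt\mu$ and $|v|^2\sqrt\mu$, so $\Gamma(f,f)(s)\in L^2_0$. Now use Proposition~\ref{hypo} and \eqref{quad}.
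\end{proof}

Part (i) gives uniqueness, also among solutions that are defined only almost everywhere. With $f_2=0$ it bounds the growth of $\|f\|_2$.

\section{Proof of the global existence}\label{sec4}

Applying Lemma~\ref{local} repeatedly, with a fixed time step, gives the following continuation principle.
\begin{itemize}
\item[$(*)$] Let $H(0)\le A$ and $T>0$. Suppose that every solution on $[0,t]$, $t\le T$, with $H\le2A$ in fact satisfies $H\le A$. Then the solution exists on $[0,T]$, with $H\le A$.
\end{itemize}
We begin with small data. For hard spheres and polynomial weights the next statement is due to Kim and Lee \cite{KL}, and for analytic boundaries to Guo \cite{Guo}.

\begin{proposition}\label{small}
There are generic constants $\delta_1,\lambda,C_2>0$ such that, if $F_0\ge0$, $f_0\in L^2_0$ and $H(0)\le\delta_1$, then the solution is global and $H(t)\le C_2H(0)e^{-\lambda t}$ for all $t\ge0$.
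\end{proposition}

\begin{proof}
Let $\lambda=\min\{\lambda_0/2,\nu_0/4\}$. Consider a solution on $[0,t_*]$ with $H\le\delta\le1$, and put $Y=\sup_{[0,t_*]}e^{\lambda t}H(t)$. By Lemma~\ref{L2}(ii),
\[
\|f(t)\|_2\le C\big(H(0)+\delta Y\big)e^{-\lambda t}.
\]
Let $T,\eps>0$ and $C_*=C_*(1,T,\eps)$. Given $t\le t_*$, we apply Lemma~\ref{amp} on $[t_1,t]$, where $t_1=\max\{t-T,0\}$. On this interval the quantity \eqref{defD} satisfies
\[
D\le(\eps+CC_*)\delta,\qquad D\le e^{-\lambda t_1}\big\{\eps Y+CC_*(H(0)+\delta Y)\big\}.
\]
The first bound gives $TD\le1$ if $\delta$ is small. The quantity $e^{\lambda t}H(t_1)e^{-\nu_0(t-t_1)/2}$ is at most $H(0)$ if $t_1=0$, and at most $e^{-\nu_0T/4}Y$ otherwise. Hence \eqref{key} yields
\[
Y\le CH(0)+Ce^{-\nu_0T/4}Y+Ce^{\lambda T}\big\{\eps Y+C_*(H(0)+\delta Y)\big\},
\]
with $C$ generic. Choose $T$, then $\eps$, then $\delta$, so that each of the three coefficients of $Y$ on the right is at most $\frac16$. We get $Y\le C_2H(0)$, with $C_2\ge1$ independent of $t_*$. Now take $\delta_1=\delta/(2C_2)$ and use $(*)$ with $A=\delta/2$ on arbitrarily long intervals.
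\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Set $\bar M=2C_1M_0e^{C_1M_0}$ and $M=2\bar M$. Choose $T\ge1$ with $\bar Me^{-\nu_0T/2}\le\delta_1$, and let
\[
D_0=\min\{1/T,\;M_0e^{-\nu_0T/2}\},\qquad \eps=\frac{D_0}{2M},\qquad C_*=C_*(M,T,\eps).
\]
By Lemma~\ref{entropy}, we can fix $\epsilon_0$ so that $C_*e^{C(1+M)T}\|f_0\|_2\le D_0/2$, where $C$ is the constant of Lemma~\ref{L2}(i). None of these choices depends on $f_0$.

Suppose that $f$ is a solution on $[0,t]$, $t\le T$, with $H\le2\bar M$. Lemma~\ref{L2}(i) with $f_2=0$ shows that $D\le D_0$. So Lemma~\ref{amp} applies on each interval $[0,s]$, $s\le t$, and gives
\begin{equation}\label{phase1}
H(s)\le C_1e^{C_1M_0}\big(M_0e^{-\nu_0s/2}+D_0\big)\le\bar Me^{-\nu_0s/2}.
\end{equation}
By $(*)$, the solution exists on $[0,T]$ and satisfies \eqref{phase1} there. In particular $H(T)\le\delta_1$, and $f(T)\in L^2_0$ by Lemma~\ref{L2}(ii). Proposition~\ref{small} continues the solution for all time, with
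\[
H(t)\le C_2\bar Me^{-\nu_0T/2}e^{-\lambda(t-T)}\le C_2\bar Me^{-\vartheta t},\qquad t\ge T .
\]
Together with \eqref{phase1}, this is \eqref{decay}. Only the conclusion of Proposition~\ref{small} was used, so any rate $\lambda$ for which it holds is admissible. Uniqueness follows from Lemma~\ref{L2}(i). Nonnegativity and continuity are propagated by Lemma~\ref{local}.
\end{proof}

\section{Appendix: Local-in-time existence}\label{sec5}

We use the standard positivity-preserving iteration.

\begin{lemma}\label{local}
There is a generic $c>0$ with the following property. Let $f_0$ be a Borel function on $\CP$ satisfying the boundary condition, with $|wf_0|\le A$ and $F_0\ge0$. Then there is a solution on $[0,t_0]$, where $t_0=c/(1+A)$, with $|wf|\le2A$ and $F\ge0$. If $f_0$ is continuous on $\CP$, then $f$ is continuous on $[0,t_0]\times\CP$.
\end{lemma}

\begin{proof}
Let $\mathcal X$ be the set of Borel functions $f$ on $[0,t_0]\times\CP$ that satisfy the boundary condition, $|wf|\le2A$ and $F=\mu+\sqrt\mu f\ge0$. It contains $0$ and is complete for the unweighted distance $\sup|f_1-f_2|$. For $f\in\mathcal X$, the functions $r(f)$ and $\CG(f)$ satisfy the boundary condition, because the collision operators commute with orthogonal maps. Define $\tilde f$ by solving, along each trajectory, the linear ordinary differential equation
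\[
\frac d{dt}\tilde f+\big(\nu+r(f)\big)\tilde f=\CG(f),\qquad \tilde f|_{t=0}=f_0 .
\]
The damping is nonnegative, so \eqref{point} gives $|w\tilde f|\le A+Ct_0(1+A)A\le2A$ if $c$ is small. The function $\tilde F=\mu+\sqrt\mu\tilde f$ solves $\frac d{dt}\tilde F+(\nu+r(f))\tilde F=Q_+(F,F)\ge0$, so $\tilde F\ge0$. Thus $\tilde f\in\mathcal X$. For $f_1,f_2\in\mathcal X$,
\[
\frac d{dt}(\tilde f_1-\tilde f_2)+\big(\nu+r(f_1)\big)(\tilde f_1-\tilde f_2)=\CG(f_1)-\CG(f_2)-r(f_1-f_2)\tilde f_2 .
\]
By \eqref{lip} with $p=\infty$, we get $\sup|\tilde f_1-\tilde f_2|\le Ct_0(1+A)\sup|f_1-f_2|$. So $f\mapsto\tilde f$ is a contraction if $c$ is small, and its fixed point is the required solution.

Finally, let $f_0$ and $f\in\mathcal X$ be continuous. In the collision integrals, substitute $u\to v+u$, which removes $v$ from $B$. For each $(x,v)\in\CP$ and almost every $(u,\omega)$, the points at which $f$ is evaluated lie outside $\gamma_0$. By dominated convergence, $r(f)$ and $\CG(f)$ are continuous. They are bounded for bounded $v$, and $\Phi$ is continuous, so $\tilde f$ is continuous. The continuous elements of $\mathcal X$ thus form a nonempty closed invariant set, which must contain the fixed point.
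\end{proof}

\end{document}
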